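\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ho}{\operatorname{Ho}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\sAlg}[1]{\mathrm{s}\mathcal{A}\mathrm{lg}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\St}{\mathcal{A}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}

\begin{document}
\title[Localizations of mapping spaces and Morita equivalences]{On localizations of mapping spaces and Morita equivalences of algebraic theories}
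\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Dror Farjoun for finite complexes, we prove that the pointed mapping spaces out of a finite connected complex $A$ are closed under homotopical localizations if and only if $A$ is a wedge of spheres of a single dimension. We deduce that the theories of iterated loop spaces are, up to Morita equivalence, the only simplicial algebraic theories that detect mapping spaces out of noncontractible finite connected complexes.
\end{abstract}

\maketitle

\section{Introduction}
Fix a pointed connected CW complex $A$, and call a space an \emph{$A$-mapping space} if it is weakly equivalent to $\Map_*(A,Y)$ for some pointed space $Y$. The $S^k$-mapping spaces are the $k$-fold loop spaces. They can be recognized by means of operations with finitely many inputs \cite{May72}, and such operations survive the application of a homotopical localization $L_\varphi$, because $L_\varphi$ commutes with finite products. This accounts for a basic fact of localization theory (see \cite[\S3]{Bou94} and \cite[3.A]{Far96}).

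\begin{theo}[Bousfield, Dror Farjoun]\label{thm:BF}
Every homotopical localization of a $k$-fold loop space is a $k$-fold loop space.
\end{theo}

In \cite[9.F]{Far96}, Dror Farjoun asked which other spaces can take the place of the sphere in this statement. Badzioch and Dorabia{\l}a \cite{BD10} call a finite connected complex $A$ \emph{$L$-good} if every localization of an $A$-mapping space is an $A$-mapping space. They observed that the wedges $\bigvee_l S^k$ are $L$-good, and they found a rational obstruction.

\begin{theo}[Badzioch--Dorabia{\l}a]\label{thm:BD}
The reduced rational cohomology of an $L$-good complex is nonzero in at most one degree.
\end{theo}

This leaves undecided, among others, Moore spaces and all other torsion complexes, knot complements, homology spheres and acyclic complexes. More is known under the stronger hypothesis that $A$-mapping spaces are detected by an algebraic theory, as they are for spheres \cite{BCV07}. Bittner \cite{Bit19} proved that $A$ then has the integral homology of some $\bigvee_l S^k$, which determines $A$ if it is simply connected.

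In this paper we determine all $L$-good complexes, with no restriction on the fundamental group.

\begin{theo}\label{thm:main}
For a finite connected pointed CW complex $A$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] Every homotopical localization of an $A$-mapping space is an $A$-mapping space.
\item[{\rm (ii)}] Every Postnikov section of an $A$-mapping space is an $A$-mapping space.
\item[{\rm (iii)}] Up to weak equivalence, the $A$-mapping spaces are exactly the underlying spaces of the algebras over some one-sorted simplicial algebraic theory.
\item[{\rm (iv)}] $A$ is homotopy equivalent to $\bigvee_l S^k$ for some $k\ge 1$ and $l\ge 0$.
\end{itemize}
\end{theo}

The answer can be restated in terms of the Morita theory of Caviglia and Guti\'errez \cite{CG18}, according to which the homotopy theory of algebras sees a simplicial algebraic theory only up to retracts. A set $\cK$ of complexes has a multi-sorted theory $\cT_\cK$, made of the natural operations on the spaces $\Map_*(A,Y)$ with $A$ in $\cK$. Condition (iv) says that adjoining the sort $A$ to $\cT_{S^k}$ is a Morita weak equivalence. So the theorem of \cite{CG18} transports the recognition principle from the sphere to $A$, and Theorem~\ref{thm:main} lets us show that no recognition principle arises in any other way. In the terminology of Definition~\ref{def:detect}, we prove the following.

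\begin{theo}\label{thm:morita}
Let $\cK$ be a nonempty set of noncontractible finite connected pointed CW complexes, and let $f\colon\cS\to\cT_\cK$ be a morphism of simplicial algebraic theories that is surjective on sorts. The following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] The morphism $f$ detects mapping spaces.
\item[{\rm (ii)}] For some $k\ge1$, the three morphisms
\[
\cS\overset{f}{\longrightarrow}\cT_\cK\longrightarrow\cT_{\cK\cup\{S^k\}}\longleftarrow\cT_{S^k}
\]
are Morita weak equivalences.
\end{itemize}
\end{theo}

Most of the work goes into the implication from (ii) to (iv) in Theorem~\ref{thm:main}, and this part is not formal. Condition (ii) only provides an abstract equivalence $P_n\Map_*(A,X)\simeq\Map_*(A,Y)$, with no map relating $X$ and $Y$. We therefore need properties of the bare homotopy type of a mapping space. We use two of them. Stably, its cohomology is divisible, as a module over the Steenrod algebra, by that of the dual of $A$. This controls the homology of $A$. Unstably, moving the base point of $A$ makes $\pi_1A$ act on the homotopy groups of each component, and the invariants of these actions tie different components together. Combined with Stallings' theorem on ends, this controls $\pi_1A$.

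\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:theories} introduces the theories $\cT_\cK$ and decides when they are Morita equivalent to the theory of a sphere. Section~\ref{sec:homology} computes the homology of a complex satisfying condition (ii) of Theorem~\ref{thm:main}, and Section~\ref{sec:pi1} determines its homotopy type. The two main theorems are deduced in Section~\ref{sec:char}.

\section{Mapping spaces and algebraic theories}\label{sec:theories}

\subsection{Localizations of mapping spaces}
From now on, a \emph{complex} is a finite connected pointed CW complex. Spaces are compactly generated, and we pass to singular complexes without changing notation. As in \cite[1.A]{Far96}, the localization $L_\varphi$ at a map $\varphi$ is defined with unpointed mapping spaces. In particular, the Postnikov section $P_n$, which is the localization at $S^{n+1}\to *$, truncates every component of a space.

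\begin{defi}
A complex $A$ is \emph{$L$-good} if the class of $A$-mapping spaces is closed under all the functors $L_\varphi$. It is \emph{$P$-good} if this class is closed under $P_n$ for all $n\ge0$.
\end{defi}

We do not ask the weak equivalences in the definition of an $A$-mapping space to respect base points. This makes the negative results stronger. It does not weaken the positive ones, since all components of a loop space are equivalent.

\subsection{Weak models and Morita weak equivalences}
We follow the conventions of \cite[\S2]{CG18}. A \emph{simplicial algebraic theory} $\cS$ is a simplicial category whose objects are the finite words in a set of \emph{sorts}, each word being the product of its letters. Morphisms are simplicial functors that preserve products and take sorts to sorts. An \emph{algebra} is a simplicial functor from $\cS$ to simplicial sets that preserves finite products, and a \emph{weak model} is one that preserves them up to weak equivalence. Algebras form a model category $\sAlg{\cS}$, with objectwise weak equivalences and fibrations.

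The next result is proved in \cite{Bad02} and \cite{Ber06}; for simplicial theories, see also \cite[Theorem~2.5 and Remark~2.6]{CG18}.

\begin{theo}[Badzioch, Bergner]\label{thm:rigid}
Every weak model is connected to an algebra by a zigzag of objectwise weak equivalences.
\end{theo}

It has the following well-known consequence (compare \cite{BD10}).

\begin{lemma}\label{lem:locAlg}
For every $\cS$-algebra $Z$ and every map $\varphi$, there is an $\cS$-algebra $Z'$ with $Z'(s)\simeq L_\varphi Z(s)$ for all sorts $s$.
\end{lemma}
\begin{proof}
The functor $L_\varphi$ can be chosen to be simplicial, and it preserves finite products up to weak equivalence \cite[Chapter~1]{Far96}. Hence $L_\varphi\circ Z$ is a weak model, and Theorem~\ref{thm:rigid} applies.
\end{proof}

A morphism $f\colon\cS\to\cT$ is a \emph{Morita weak equivalence} if it induces weak equivalences on all simplicial sets of morphisms and every object of $\pi_0\cT$ is a retract of an object in the image of $f$. We will use both implications of \cite[Theorem~1.4]{CG18}.

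\begin{theo}[Caviglia--Guti\'errez]\label{thm:CG}
Restriction $f^*\colon\sAlg{\cT}\to\sAlg{\cS}$ is a right Quillen equivalence exactly when $f$ is a Morita weak equivalence.
\end{theo}

Since $f^*$ is a right Quillen functor that preserves all weak equivalences, the first condition just says that $f^*$ induces an equivalence of homotopy categories.

\subsection{The algebraic theory of a set of complexes}
Let $\cK$ be a set of complexes. The theory $\cT_\cK$ has $\cK$ as its set of sorts, and
\[
\cT_\cK(\langle A_1,\dots,A_m\rangle,\langle B_1,\dots,B_n\rangle)=\Map_*(B_1\vee\dots\vee B_n,\,A_1\vee\dots\vee A_m).
\]
We write $\cT_A$ if $\cK=\{A\}$. A pointed space $Y$ gives a $\cT_\cK$-algebra $\Omega^\cK Y$, whose value on $\langle A_1,\dots,A_m\rangle$ is $\Map_*(A_1\vee\dots\vee A_m,Y)$. A pointed map is a \emph{$\cK$-equivalence} if $\Omega^\cK$ takes it to a weak equivalence. Let $\Ho_\cK$ be the category obtained from pointed spaces by inverting the $\cK$-equivalences.

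\begin{defi}\label{def:detect}
A morphism $f\colon\cS\to\cT_\cK$ \emph{detects mapping spaces} if the functor
\[
f^*\Omega^\cK\colon\Ho_\cK\longrightarrow\Ho(\sAlg{\cS})
\]
is an equivalence. We say that $\cT_\cK$ detects mapping spaces if its identity does.
\end{defi}

The recognition principle for loop spaces takes the following form \cite{BCV07}; see \cite{Sar15} for the simplicial setting.

\begin{theo}[Badzioch--Chung--Voronov]\label{thm:BCV}
The theory $\cT_{S^k}$ detects mapping spaces for every $k\ge1$.
\end{theo}

\begin{propo}\label{prop:wedge}
Let $\cK$ be a nonempty set of noncontractible complexes, let $k\ge1$, and put $\cK'=\cK\cup\{S^k\}$. The following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] Both inclusions $\cT_\cK\to\cT_{\cK'}\leftarrow\cT_{S^k}$ are Morita weak equivalences.
\item[{\rm (ii)}] Every member of $\cK$ is homotopy equivalent to a finite wedge of $k$-spheres.
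\end{itemize}
If they hold, then $\cT_\cK$ detects mapping spaces.
\end{propo}
\begin{proof}
The inclusions are fully faithful, so only retracts are at issue. If (i) holds, each $A$ in $\cK$ is a homotopy retract of a finite wedge of $k$-spheres. For $k\ge2$, it is then simply connected with free reduced homology concentrated in degree $k$. For $k=1$, it is aspherical with finitely generated free fundamental group. In both cases (ii) follows. Conversely, (ii) makes the second inclusion essentially surjective on $\pi_0$. It also makes $S^k$ a homotopy retract of any member of $\cK$, which gives the condition on the first inclusion.

Under (ii), the $\cK$-equivalences, the $\cK'$-equivalences and the $\{S^k\}$-equivalences coincide. The functor $\Omega^{\cK'}$ restricts to $\Omega^\cK$ and to $\Omega^{\{S^k\}}$, and both restriction functors induce equivalences of homotopy categories by Theorem~\ref{thm:CG}. The last assertion now follows from Theorem~\ref{thm:BCV}.
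\end{proof}

\section{Postnikov sections and homology}\label{sec:homology}

We now begin the study of $P$-good complexes. In this section we transfer the condition to spectra, where it can be tested with Steenrod operations.

\subsection{From spaces to spectra}
Let $DA$ be the Spanier--Whitehead dual of $\Sigma^\infty A$, so that $\Map_*(A,\Omega^\infty X)\simeq\Omega^\infty(DA\wedge X)$. We also write $P_n$ for Postnikov sections of spectra. If $Z$ is a spectrum or a pointed space, $Z[a,b]$ denotes the section $P_b$ of its $(a-1)$-connected cover. By the Freudenthal theorem, for $a\ge2$ the functor $\Omega^\infty$ is an equivalence between the homotopy categories of spectra and of pointed spaces with homotopy concentrated in degrees $a,\dots,2a-2$.

This only gives information in a window of degrees. We remove the window with an ultraproduct, a device whose use in stable homotopy theory is developed in \cite{BSS20}. Fix a nonprincipal ultrafilter $\cU$ on the natural numbers. For a sequence of spectra $Z_r$, defined for large $r$, put
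\[
\prod\nolimits_\cU Z_r=\hocolim_{S\in\cU}\ \prod_{r\in S}Z_r .
\]
The colimit is filtered, so the homotopy groups of this spectrum are the ultraproducts of the groups $\pi_iZ_r$. The construction commutes with smashing with a finite spectrum. We write $E^\cU$ for the ultraproduct of the constant sequence $E$, and $\St$ for the mod $p$ Steenrod algebra.

\begin{propo}\label{prop:stable}
Let $A$ be $P$-good and let $F$ be a shift of $DA$. Let $X$ be a bounded below spectrum, let $m$ be an integer, and put $E=P_m(F\wedge X)$.
\begin{itemize}
\item[{\rm (i)}] There is a spectrum $Y$ with $F\wedge Y\simeq E^\cU$.
\item[{\rm (ii)}] If the homotopy groups of $E$ are finitely generated $\Z_{(p)}$-modules, there is a graded $\St$-module $N$ and an isomorphism of $\St$-modules
\[
H^*(E;\Fp)\cong H^*(F;\Fp)\otimes N .
\]
\end{itemize}
\end{propo}
\begin{proof}
After shifting $X$ and $Y$ we may take $F=DA$. Let $d=\dim A$. The spectrum $E$ has finitely many nonzero homotopy groups. Take $r\ge2$ so large that they lie in degrees $-r,\dots,r-d-2$, and that $m+3r\ge0$. The space
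\[
\Omega^\infty\Sigma^{3r}E\simeq P_{m+3r}\Map_*(A,\Omega^\infty\Sigma^{3r}X)
\]
is weakly equivalent to $\Map_*(A,V)$ for some $V$. As this space is connected, the equivalence can be taken to be pointed.

Put $a=2r$ and $b=4r-2$, and let $V'$ be the $(a-1)$-connected cover of $V$. Consider the maps
\[
\Map_*(A,V)\longleftarrow\Map_*(A,V')\longrightarrow\Map_*(A,V[a,b]).
\]
The first is an isomorphism on $\pi_i$ for $i\ge a$, since $\pi_i\Map_*(A,P_{a-1}V)=0$ in these degrees. The second is an isomorphism on $\pi_i$ for $1\le i\le b-d$, since the fibre of $V'\to V[a,b]$ is $b$-connected. As $b=2a-2$, there is a spectrum $Y_r$ with $V[a,b]\simeq\Omega^\infty\Sigma^{3r}Y_r$. Thus the spectra
\[
(\Sigma^{3r}E)[a,b-d]\quad\text{and}\quad(\Sigma^{3r}F\wedge Y_r)[a,b-d]
\]
become equivalent under $\Omega^\infty$. They lie in the stable range, so they are equivalent. In other words,
\[
(F\wedge Y_r)[-r,r-d-2]\simeq E .
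\]
If $C_r$ is the $(-r-1)$-connected cover of $F\wedge Y_r$, we obtain maps $F\wedge Y_r\leftarrow C_r\to E$. In any fixed degree, both are isomorphisms on homotopy for all large $r$. Their ultraproducts are therefore equivalences, and $Y=\prod_\cU Y_r$ satisfies (i).

In the situation of (ii), the cofibre $E/p$ of multiplication by $p$ has finite homotopy groups. So the diagonal $E/p\to(E/p)^\cU\simeq E^\cU/p$ is an equivalence, and $E\to E^\cU$ is an isomorphism on mod $p$ cohomology. Since $F$ is finite, the K\"unneth theorem gives (ii) with $N=H^*(Y;\Fp)$.
\end{proof}

\subsection{Two lemmas on the Steenrod algebra}
The first lemma uses analytic properties of Poincar\'e series, in the spirit of Serre \cite{Ser53}.

\begin{lemma}\label{lem:palin}
Let $M$ be a finite $\St$-module whose lowest and highest nonzero degrees are $0$ and $e$, and let $l=\dim M^0$. Suppose that $M\otimes N\cong\St^{\oplus l}$ for some graded $\St$-module $N$. Then:
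\begin{itemize}
\item[{\rm (i)}] $\dim M^i=\dim M^{e-i}$ for all $i$.
\item[{\rm (ii)}] If $M^1\neq0$, the Bockstein $\beta\colon M^0\to M^1$ is injective.
\end{itemize}
\end{lemma}
\begin{proof}
The module $N$ is of finite type, vanishes in negative degrees, and has $\dim N^0=1$. Write $h_M$, $h_N$ and $h$ for the Poincar\'e series of $M$, $N$ and $\St$, and put $q=h_M/l$. Then $q\,h_N=h$. Since $h_N$ is invertible in $\Z[[t]]$, the polynomial $q$ has integer coefficients. They are nonnegative, and $q(0)=1$.

By \cite{Mil58}, the series $h$ is
\[
\prod_{i\ge1}\frac1{1-t^{2^i-1}}\quad(p=2),\qquad
\prod_{i\ge0}(1+t^{2p^i-1})\prod_{i\ge1}\frac1{1-t^{2p^i-2}}\quad(p\text{ odd}).
\]
It is holomorphic and has no zeros in the open unit disc. Suppose that the least modulus $\rho$ of a root of $q$ is smaller than $1$. Then $h_N=h/q$ has radius of convergence $\rho$. By Pringsheim's theorem, a power series with nonnegative coefficients and radius of convergence $\rho$ is singular at $t=\rho$. This is impossible, because $q(\rho)>0$.

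So all roots of $q$ have modulus at least $1$. The product of their moduli is the inverse of the leading coefficient, which is a positive integer. Hence all roots lie on the unit circle. As $q$ is real, its multiset of roots is invariant under $z\mapsto\bar z=z^{-1}$. Therefore $t^eq(t^{-1})$ is a scalar multiple of $q(t)$, and evaluation at $t=1$ shows that the scalar is $1$. This proves (i).

In degree one we have $\dim M^1+l\dim N^1=l$. If $M^1\ne0$, then $N^1=0$, so $\beta$ acts on $M^0\otimes N^0$ as $\beta\otimes1$. Since $\beta$ is injective on the degree zero part of $\St^{\oplus l}$, we get (ii).
\end{proof}

For the second lemma, fix $n\ge1$ and put $m=2p^n-2$. Let $Q_n\in\St$ be the Milnor primitive of degree $m+1$. We need three standard facts about the Brown--Peterson spectrum and connective Morava $K$-theory; see \cite[Chapter~4]{Rav86}, \cite{BM72} and \cite{JW75}.
\begin{itemize}
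\item[(a)] The spectrum $BP$ has a $p$-local cell structure of finite type, with one cell of dimension $0$ and all other cells in positive even dimensions. The class $v_n\in\pi_mBP$ has zero Hurewicz image in $H_m(BP;\Fp)$.
\item[(b)] There is a spectrum $k(n)$ with $\pi_*k(n)=\Fp[v_n]$, and a map $BP/p\to k(n)$ taking the images of $1$ and $v_n$ to $1$ and $v_n$.
\item[(c)] The section $P_mk(n)$ is the fibre of $Q_n\colon H\Fp\to\Sigma^{m+1}H\Fp$.
\end{itemize}

\begin{lemma}\label{lem:Qn}
Let $X$ be the $(m-2)$-skeleton of $BP$, and let $E'=P_{m-1}(X/p)$. Then $Q_n$ is nonzero on $H^0(E';\Fp)\cong\Fp$.
\end{lemma}
\begin{proof}
The spectrum $BP/X$ has its lowest cells in dimension $m$, and so $\pi_m((BP/X)/p)\cong H_m(BP;\Fp)$. By (a), the image of $v_n$ in this group vanishes. Hence the image of $v_n$ in $\pi_m(BP/p)$ comes from $\pi_m(X/p)$. By (b), the composite
\[
\theta\colon X/p\longrightarrow BP/p\longrightarrow P_mk(n)
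\]
is nonzero on $\pi_0$ and on $\pi_m$. Its projection to $H\Fp$ is a generator $u$ of $H^0(X/p;\Fp)=H^0(E';\Fp)$.

Suppose that $Q_nu=0$ in the cohomology of $E'$. By (c), $u$ lifts to a map $E'\to P_mk(n)$. Let $\theta'$ be its restriction to $X/p$. The difference $\theta-\theta'$ factors through $\Sigma^mH\Fp$. But $H^m(X/p;\Fp)=0$, since $X/p$ has no cells above dimension $m-1$. So $\theta\simeq\theta'$. This is absurd, because $\pi_mE'=0$ forces $\theta'$ to vanish on $\pi_m$.
\end{proof}

\subsection{The homology of a $P$-good complex}

\begin{propo}\label{prop:noBock}
Let $A$ be $P$-good, and let $F$ be a shift of $DA$ such that the lowest nonzero degree of $M=H^*(F;\Fp)$ is $0$. Then $\beta$ vanishes on $M^0$.
\end{propo}
\begin{proof}
All cohomology in this proof has coefficients in $\Fp$. Choose $n\ge1$ so large that $M^{m+1}=0$, where $m=2p^n-2$. Let $X$ and $E'$ be as in Lemma~\ref{lem:Qn}, and put $E=P_{m-1}(F\wedge X)$. The spectra $F_{(p)}$ and $F\wedge X\simeq F_{(p)}\wedge X$ are connective and of finite type over $\Z_{(p)}$. Proposition~\ref{prop:stable} gives an isomorphism $H^*(E)\cong M\otimes N$. In particular, $N$ is of finite type and vanishes in negative degrees.

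We first show that $Q_n$ vanishes on $H^0(E)$. The map
\[
H^i(E)\longrightarrow H^i(F\wedge X)=(M\otimes H^*(X))^i
\]
is bijective for $i<m$ and injective for $i=m$. Since $M^0\ne0$, comparing dimensions by induction on $i$ gives
\[
\dim N^i=\dim H^i(X)\quad\text{for }i<m,\qquad \dim N^m\le\dim H^m(X)=0 .
\]
So $N^i=0$ if $i=m$, and also if $i$ is odd and smaller than $m$. As $m$ is even, it follows that $\beta\colon N^i\to N^{i+1}$ is zero for every $i\le m$.

Every element of odd degree in $\St$ is a sum of products $a\beta b$; for $p=2$ this follows from $Sq^{2i+1}=Sq^1Sq^{2i}$. Hence every operation of degree $m+1$ vanishes on $N^0$. In particular $Q_n$ does. It also vanishes on $M^0$, by the choice of $n$. Being primitive, it vanishes on $M^0\otimes N^0=H^0(E)$.

Now suppose that $\beta$ is nonzero on $M^0$. Then $\pi_0F_{(p)}=H_0(F;\Z_{(p)})$ has a direct summand $\Z/p$. A generator of this summand extends to a map from the mod $p$ Moore spectrum to $F_{(p)}$, and this map is surjective on $H^0$. Smashing it with $X$ and applying $P_{m-1}$ gives a map $E'\to E$ that is surjective on $H^0$. Thus $Q_n$ vanishes on $H^0(E')$, contrary to Lemma~\ref{lem:Qn}.
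\end{proof}

\begin{theo}\label{thm:homology}
The reduced integral homology of a $P$-good complex is free and is nonzero in at most one degree.
\end{theo}
\begin{proof}
Let $A$ be $P$-good. We first recover the conclusion of Theorem~\ref{thm:BD}. If $\widetilde H_*(A;\Q)\neq0$, let $F$ be the shift of $DA$ whose lowest rational homology lies in degree $0$. For $E=P_0(F\wedge H\Q)$, the rational homology of $E^\cU$ is nonzero and concentrated in degree $0$. By Proposition~\ref{prop:stable}(i) it has the form $H_*(F;\Q)\otimes H_*(Y;\Q)$. So $H_*(F;\Q)$ lies in a single degree.

Next let $p$ be a prime with $\widetilde H_*(A;\Fp)\ne0$. Now let $F$ be the shift of $DA$ for which $M=H^*(F;\Fp)$ has lowest degree $0$. Let $e$ be the highest degree of $M$, and let $l=\dim M^0$. The spectrum $P_0(F\wedge H\Fp)$ is a sum of $l$ copies of $H\Fp$. By Proposition~\ref{prop:stable}(ii), the module $M$ therefore satisfies the hypothesis of Lemma~\ref{lem:palin}. Part (ii) of that lemma and Proposition~\ref{prop:noBock} give $M^1=0$. Part (i) then gives $M^{e-1}=0$.

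A cyclic $p$-torsion summand of $H_*(F;\Z)$ contributes to $M$ in two adjacent degrees. Hence $M^0$ and $M^e$ come from free summands, and $F$ has rational homology in degrees $0$ and $e$. By the first paragraph, $e=0$.

Thus, for every prime $p$, the groups $\widetilde H_*(A;\Fp)$ lie in at most one degree. The theorem follows from the universal coefficient theorem.
\end{proof}

\section{Postnikov sections and the fundamental group}\label{sec:pi1}

Throughout this section $A$ is a complex with the integral homology of $\bigvee_lS^k$, and $\pi=\pi_1A$. If $A$ is acyclic we take $l=0$ and $k=2$. So either $k=1$ and $l\ge1$, or $k\ge2$ and $\pi$ is perfect. The suspension of $A$ is simply connected, hence equivalent to $\bigvee_lS^{k+1}$. For every pointed space $B$ we therefore have
\begin{equation}\label{eq:null}
\pi_j(\Map_*(A,B),*)\cong(\pi_{j+k}B)^l\qquad(j\ge1).
\end{equation}
These groups do not depend on $\pi$, and we have to look at the other components.

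\subsection{Comparing the components of a mapping space}

\begin{propo}\label{prop:components}
Let $Y$ be a pointed space and let $W$ be any component of $\Map_*(A,Y)$.
\begin{itemize}
\item[{\rm (i)}] Suppose that $k\ge2$, that $q\ge2$, and that $\pi_jW=0$ for $j>q$. Then there is an action of $\pi$ on the group $\pi_qW$ whose subgroup of invariants is isomorphic to $(\pi_{q+k}Y)^l$.
\item[{\rm (ii)}] Suppose that $k=1$ and that $W$ is weakly contractible. Then the homotopy groups of every component of $\Map_*(A,Y)$ vanish in degrees $j\ge3$.
\end{itemize}
\end{propo}
\begin{proof}
Choose $g$ in $W$, and let $B=\Map(A,Y)$ be the space of unpointed maps, based at $g$. Evaluation at the base point of $A$ gives an exact sequence
\begin{equation}\label{eq:ev}
\pi_jW\longrightarrow\pi_jB\longrightarrow\pi_jY\longrightarrow\pi_{j-1}W\qquad(j\ge2).
\end{equation}

We let the point of evaluation vary. Let $\mathcal E$ be the space of triples $(a,h,\gamma)$, where $a\in A$, $h\in B$, and $\gamma$ is a path in $Y$ from $g(a)$ to $h(a)$. The projection $\mathcal E\to A\times B$ is a pullback of the path fibration of $Y$, so $\mathcal E\to A$ is a fibration. It has the section $s(a)=(a,g,\mathrm{const})$. Its fibre over the base point is the homotopy fibre of $B\to Y$, and the component of this fibre that meets $s$ is equivalent to $W$. The groups $\pi_jW$ thus extend to local systems on $A$.

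Let $\Gamma$ be the space of sections of $\mathcal E\to A$, based at $s$. By the definition of $\mathcal E$, it is the homotopy fibre over $g$ of the map
\[
\delta\colon\Map(A,B)\longrightarrow B,\qquad \delta(\psi)(a)=\psi(a)(a).
\]
The inclusion of the constant maps $c\colon B\to\Map(A,B)$ is a section of $\delta$. It is also a section of evaluation at the base point, whose fibre is $\Map_*(A,B)$. For $j\ge2$, both $\pi_j\Gamma$ and $\pi_j\Map_*(A,B)$ are therefore isomorphic to the cokernel of $\pi_j(c)$. By \eqref{eq:null},
\begin{equation}\label{eq:sections}
\pi_j\Gamma\cong(\pi_{j+k}B)^l\qquad(j\ge2).
\end{equation}

On the other hand, $\pi_j\Gamma$ is the group of vertical homotopy classes of sections of the fibrewise $j$-fold loop space of $\mathcal E$ at $s$. This fibration has fibre $\Omega^jW$. In case (i), the fibre $\Omega^qW$ is weakly equivalent to the discrete group $\pi_qW$, so
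\[
\pi_q\Gamma\cong H^0(A;\pi_qW)=(\pi_qW)^\pi .
\]
Moreover $q+k-1>q$, so \eqref{eq:ev} gives $\pi_{q+k}B\cong\pi_{q+k}Y$. Now (i) follows from \eqref{eq:sections}.

In case (ii), we have $\pi_j\Gamma=0$ for $j\ge2$. Since $l\ge1$, \eqref{eq:sections} gives $\pi_jB=0$ for $j\ge3$, and \eqref{eq:ev} gives $\pi_jY=0$ for $j\ge3$. The claim follows by obstruction theory.
\end{proof}

\subsection{Torsion in the second cohomology of a group}
To apply Proposition~\ref{prop:components}(i), we need a homotopy group on which every action of a perfect group has invariant torsion. The following lemma supplies it.

\begin{lemma}\label{lem:group}
Let $G$ be a finitely generated group that is not free. There is a $\Z G$-module $M$, torsion-free as an abelian group, such that the torsion subgroup of $H^2(G;M)$ has prime order.
\end{lemma}
\begin{proof}
It is enough to find such a module over some subgroup $H$ of $G$. Indeed, the coinduced module is additively a product of copies of the given one, and it has the same cohomology by Shapiro's lemma. If $G$ has torsion, take $H$ of prime order and $M=\Z$.

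Suppose that $G$ is torsion-free. By Grushko's theorem, $G$ is a finite free product of nontrivial, finitely generated, freely indecomposable groups. One factor $H$ is not infinite cyclic. By Stallings' theorem \cite{Sta68}, a finitely generated torsion-free group with more than one end is infinite cyclic or a nontrivial free product. So $H$ has exactly one end. In cohomological terms \cite[\S13.5]{Geo08},
\[
H^0(H;RH)=H^1(H;RH)=0\qquad\text{for }R=\Z\text{ and for }R=\Fp,\ p\text{ any prime}.
\]
The Bockstein sequences then show that $H^2(H;\Z H)$ is torsion-free.

Let $I$ be the augmentation ideal of $\Z H$. From $0\to I\to\Z H\to\Z\to0$ we get $H^1(H;I)\cong\Z$ and an exact sequence
\[
0\longrightarrow \Hom(H,\Z)\longrightarrow H^2(H;I)\longrightarrow H^2(H;\Z H).
\]
Thus $H^2(H;I)$ is torsion-free. Choose an extension $0\to K\to P\to I\to0$ with $P$ free of finite rank over $\Z H$. The exact sequence
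\[
0=H^1(H;P)\longrightarrow H^1(H;I)\overset{\partial}{\longrightarrow}H^2(H;K)\longrightarrow H^2(H;P)
\]
shows that $\partial$ is injective and has torsion-free cokernel.

Push this extension out along multiplication by $2$ on $K$. We obtain an extension $0\to K\to M\to I\to0$ with connecting homomorphism $2\partial$. The module $M$ is torsion-free, because $K$ and $I$ are. There are exact sequences
\begin{gather*}
0\longrightarrow\coker(2\partial)\longrightarrow H^2(H;M)\longrightarrow H^2(H;I),\\
0\longrightarrow\Z/2\longrightarrow\coker(2\partial)\longrightarrow\coker(\partial)\longrightarrow0 .
\end{gather*}
Since $H^2(H;I)$ and $\coker(\partial)$ are torsion-free, the torsion subgroup of $H^2(H;M)$ is $\Z/2$.
\end{proof}

\subsection{The homotopy type of a $P$-good complex}

\begin{theo}\label{thm:Pgood}
Every $P$-good complex is homotopy equivalent to $\bigvee_lS^k$ for some $k\ge1$ and $l\ge0$.
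\end{theo}
\begin{proof}
By Theorem~\ref{thm:homology}, a $P$-good complex $A$ satisfies the standing assumption of this section. Let $\widetilde A$ be its universal cover. For every $\Z\pi$-module $M$, the spectral sequence of $\widetilde A\to A\to B\pi$ gives an exact sequence
\begin{equation}\label{eq:hopf}
0\longrightarrow H^2(\pi;M)\longrightarrow H^2(A;M)\longrightarrow\Hom_\pi(H_2\widetilde A,M).
\end{equation}

Fix $n\ge\dim A+4$, and let $X=E\pi\times_\pi K(M,n)$ be the twisted Eilenberg--Mac\,Lane space. It fibres over $B\pi$ with a section. Let $g\colon A\to X$ be the composite of the classifying map $A\to B\pi$ with this section. The components of $\Map_*(A,B\pi)$ are weakly contractible, so for $j\ge1$ we have
\[
\pi_j(\Map_*(A,X),g)\cong H^{n-j}(A,*;M),\qquad
\pi_j(\Map_*(A,X),*)\cong H^{n-j}(A,*;M_0),
\]
where $M_0$ is the abelian group $M$ with the trivial action.

By hypothesis, $P_{n-2}\Map_*(A,X)\simeq\Map_*(A,Y)$ for some $Y$. So $\Map_*(A,Y)$ has components $W$ and $W_0$, with no homotopy above degree $n-2$, such that
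\[
\pi_{n-i}W\cong H^i(A;M),\qquad\pi_{n-i}W_0\cong H^i(A;M_0)\qquad(2\le i<n).
\]

Suppose first that $k=1$. Then $H^i(A;M_0)=0$ for $i\ge2$, so $W_0$ is weakly contractible. By Proposition~\ref{prop:components}(ii) and the choice of $n$, we get $H^i(A;M)=0$ for all $i\ge2$. This holds for every $M$. By \eqref{eq:hopf} and Lemma~\ref{lem:group}, the group $\pi$ is free. If $M$ is injective, then $H^i(A;M)\cong\Hom_\pi(H_i\widetilde A,M)$. Taking $M$ to contain $H_i\widetilde A$ shows that $H_i\widetilde A=0$ for $i\ge2$. Hence $A$ is aspherical, and it is equivalent to a wedge of circles.

Suppose now that $k\ge2$ and that $\pi\neq1$. Since $\pi$ is perfect, it is not free, and we choose $M$ as in Lemma~\ref{lem:group}. The last term of \eqref{eq:hopf} is torsion-free, so the torsion subgroup of $\pi_{n-2}W\cong H^2(A;M)$ has prime order. Any action of $\pi$ preserves this subgroup. It acts trivially there, because $\pi$ is perfect and the automorphism group of a cyclic group is abelian. By Proposition~\ref{prop:components}(i) applied to $W$, the group $(\pi_{n-2+k}Y)^l$ has nonzero torsion. By the same proposition applied to $W_0$, this group embeds in
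\[
\pi_{n-2}W_0\cong H^2(A;M_0)\cong\Hom(H_2A,M_0),
\]
which is torsion-free. This contradiction shows that $\pi=1$. The Hurewicz and Whitehead theorems now give $A\simeq\bigvee_lS^k$.
\end{proof}

\section{Characterization of $L$-good complexes and of detecting theories}\label{sec:char}

It remains to combine Theorem~\ref{thm:Pgood} with the Morita theory of Section~\ref{sec:theories}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Postnikov sections are localizations, so (i) implies (ii). Theorem~\ref{thm:Pgood} says that (ii) implies (iv). Assume (iv). If $l\ge1$, then $\cT_A$ detects mapping spaces by Proposition~\ref{prop:wedge}. Thus every $\cT_A$-algebra is weakly equivalent to one of the form $\Omega^{\{A\}}Y$, and (iii) holds. If $l=0$, then (iii) holds for the theory of the one-point complex, whose only algebra is a point. Finally, (iii) implies (i) by Lemma~\ref{lem:locAlg}.
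\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Assume (ii). On homotopy categories, $\Omega^\cK$ is an equivalence by Proposition~\ref{prop:wedge}, and $f^*$ is an equivalence by Theorem~\ref{thm:CG}. This gives (i).

Assume (i). Let $X$ be a pointed space and let $n\ge0$. Apply Lemma~\ref{lem:locAlg} to the algebra $f^*\Omega^\cK X$ and the localization $P_n$. The resulting algebra is weakly equivalent to $f^*\Omega^\cK Y$ for some $Y$. Since $f$ is surjective on sorts, this single space $Y$ satisfies
\begin{equation}\label{eq:simult}
P_n\Map_*(A,X)\simeq\Map_*(A,Y)\qquad\text{for all }A\in\cK .
\end{equation}
By Theorem~\ref{thm:Pgood}, each $A$ in $\cK$ is equivalent to a nonempty wedge of spheres of some dimension $k_A$.

Suppose that $k_A<k_{A'}$ for two members of $\cK$, and take $X=K(\Z,k_{A'})$ and $n=0$ in \eqref{eq:simult}. Then $\Map_*(A,Y)$ is weakly contractible, so $\pi_jY=0$ for $j\ge k_A$. Hence $\Map_*(A',Y)$ is connected, whereas $\Map_*(A',X)$ is not. This contradicts \eqref{eq:simult}, so all the dimensions $k_A$ have a common value $k$.

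By Proposition~\ref{prop:wedge}, the two inclusions in (ii) are Morita weak equivalences, and $\Omega^\cK$ induces an equivalence of homotopy categories. Since $f^*\Omega^\cK$ induces one too, so does $f^*$. By Theorem~\ref{thm:CG}, $f$ is a Morita weak equivalence.
\end{proof}

\begin{rem}
Theorem~\ref{thm:homology} strengthens the rational theorem of \cite{BD10} to an integral one. Its conclusion is the one that Bittner \cite{Bit19} draws from the existence of a detecting theory, but here it is obtained from closure under Postnikov sections alone. Theorem~\ref{thm:Pgood} also removes the assumption of simple connectivity under which those two papers identify the rational homotopy type and the homotopy type, respectively. We claim no novelty for the good behaviour of wedges of spheres; see \cite{BD10}, and see \cite{Sar16} for earlier work on detection and derived equivalences of algebraic theories.
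\end{rem}

\begin{rem}
Our results concern finite complexes, as does the definition in \cite{BD10}, and finiteness cannot be dropped from them. Sartwell \cite{Sar15} has constructed algebraic theories that detect mapping spaces out of spheres localized at a set of primes. We do not classify the infinite complexes with this property.
\end{rem}

\begin{thebibliography}{BCV07}

\bibitem[Bad02]{Bad02}
B.~Badzioch.
\newblock Algebraic theories in homotopy theory.
\newblock {\em Ann. of Math. (2)}, 155(3):895--913, 2002.

\bibitem[BCV07]{BCV07}
B.~Badzioch, K.~Chung and A.~A. Voronov.
\newblock The canonical delooping machine.
\newblock {\em J. Pure Appl. Algebra}, 208(2):531--540, 2007.

\bibitem[BD10]{BD10}
B.~Badzioch and W.~Dorabia{\l}a.
\newblock A note on localizations of mapping spaces.
\newblock {\em Israel J. Math.}, 177:441--444, 2010.

\bibitem[Ber06]{Ber06}
J.~Bergner.
\newblock Rigidification of algebras over multi-sorted theories.
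\newblock {\em Algebr. Geom. Topol.}, 6:1925--1955, 2006.

\bibitem[Bit19]{Bit19}
A.~Bittner.
\newblock Detecting mapping spaces.
\newblock arXiv:1903.05668, 2019.

\bibitem[BM72]{BM72}
N.~A. Baas and I.~Madsen.
\newblock On the realization of certain modules over the Steenrod algebra.
\newblock {\em Math. Scand.}, 31:220--224, 1972.

\bibitem[Bou94]{Bou94}
A.~K. Bousfield.
\newblock Localization and periodicity in unstable homotopy theory.
\newblock {\em J. Amer. Math. Soc.}, 7(4):831--873, 1994.

\bibitem[BSS20]{BSS20}
T.~Barthel, T.~M. Schlank and N.~Stapleton.
\newblock Chromatic homotopy theory is asymptotically algebraic.
\newblock {\em Invent. Math.}, 220:737--845, 2020.

\bibitem[CG18]{CG18}
G.~Caviglia and J.~J. Guti\'errez.
\newblock On Morita weak equivalences of simplicial algebraic theories and operads.
\newblock arXiv preprint, 2018.

\bibitem[Far96]{Far96}
E.~Dror Farjoun.
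\newblock {\em Cellular spaces, null spaces and homotopy localization}, volume 1622 of {\em Lecture Notes in Math.}
\newblock Springer, Berlin, 1996.

\bibitem[Geo08]{Geo08}
R.~Geoghegan.
\newblock {\em Topological methods in group theory}, volume 243 of {\em Graduate Texts in Math.}
\newblock Springer, New York, 2008.

\bibitem[JW75]{JW75}
D.~C. Johnson and W.~S. Wilson.
\newblock $BP$ operations and Morava's extraordinary $K$-theories.
\newblock {\em Math. Z.}, 144:55--75, 1975.

\bibitem[May72]{May72}
J.~P. May.
\newblock {\em The geometry of iterated loop spaces}, volume 271 of {\em Lecture Notes in Math.}
\newblock Springer, Berlin, 1972.

\bibitem[Mil58]{Mil58}
J.~Milnor.
\newblock The Steenrod algebra and its dual.
\newblock {\em Ann. of Math. (2)}, 67:150--171, 1958.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}.
\newblock Academic Press, Orlando, 1986.

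\bibitem[Sar15]{Sar15}
M.~Sartwell.
\newblock A $P$-local delooping machine.
\newblock arXiv:1510.08404, 2015.

\bibitem[Sar16]{Sar16}
M.~Sartwell.
\newblock {\em Detecting mapping spaces and derived equivalences of algebraic theories}.
\newblock PhD thesis, State University of New York at Buffalo, 2016.

\bibitem[Ser53]{Ser53}
J.-P. Serre.
\newblock Cohomologie modulo 2 des complexes d'Eilenberg--MacLane.
\newblock {\em Comment. Math. Helv.}, 27:198--232, 1953.

\bibitem[Sta68]{Sta68}
J.~R. Stallings.
\newblock On torsion-free groups with infinitely many ends.
\newblock {\em Ann. of Math. (2)}, 88:312--334, 1968.

\end{thebibliography}
\end{document}
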